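\documentclass{amsart}
\usepackage{amsmath}
\usepackage{latexsym, amssymb, amsthm}

\title{The Complexity of Anomalous Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ct}{\operatorname{content}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\ud}{\overline{d}}
\newcommand{\BC}{\mathrm{TxtBC}}
\newcommand{\Ext}{\mathrm{TxtExt}}
\newcommand{\BCL}{\mathrm{BCL}}
\newcommand{\EXTL}{\mathrm{EXTL}}

\begin{document}

\begin{abstract}
Beros separated two kinds of anomalous vacillatory learning, which differ in whether the final hypotheses must all make the same errors. He also began the classification of learning criteria by the complexity of their index sets, and the criteria classified in that programme lie at or below $\Sigma^0_5$. We show that when a learner may vacillate between infinitely many hypotheses, the complexity depends sharply on the errors allowed. Learnability of uniformly computably enumerable families is $\Sigma^0_5$-complete if the number of errors is bounded, or if the hypotheses must share one finite set of errors. It is $\Sigma^0_7$-complete for the classical criterion TxtBC$^*$, under which each hypothesis may make its own finitely many errors. It is $\Pi^1_1$-complete if the errors may have upper density at most $\eps$, for any rational $0<\eps<1/2$. In this last case no arithmetical condition characterizes learnability, the order of the data cannot be ignored, and success on all hyperarithmetical enumerations does not imply learnability.
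\end{abstract}

\maketitle

\section{Introduction}

We determine how hard it is to tell whether a uniformly computably enumerable ($u.c.e.$) family can be learned by a behaviourally correct learner that is allowed to make errors. The arithmetical upper bounds come from normal forms in which the learner ignores the order of its data. For the two main lower bounds we build families that diagonalize against every machine, and we use the recursion theorem to make the diagonalization succeed exactly when a given sentence is false.\par

We write $W_e$ for the $c.e.$ set with code $e$, $W_{e,s}$ for the part of it enumerated by stage $s$, and $\langle x,y\rangle$ for a computable pairing bijection. The $u.c.e.$ family with code $p$ consists of the sets $\{x:\langle i,x\rangle\in W_p\}$ for $i\in\N$. Finite strings of natural numbers are identified with natural numbers by a computable bijection. Thus $\sigma\le\tau$ compares codes, whereas $\sigma\preceq\tau$ says that $\tau$ extends $\sigma$. The set of entries of $\sigma$ is $\ct(\sigma)$, and $\sigma$ is \emph{over} $L$ if $\ct(\sigma)\subseteq L$. An \emph{enumeration} of $L$ is a function from $\N$ onto $L$. We write $X=^aY$ if $|X\triangle Y|\le a$, and $X=^*Y$ if $X\triangle Y$ is finite. The upper density of $X$ is $\ud(X)=\limsup_n|X\cap[0,n)|/n$. Completeness refers to many-one reducibility. For standard facts about index sets, see \cite{Soare}.\par

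A \emph{learner} is a computable function from strings to codes for $c.e.$ sets. The criteria below depend only on the sets coded. We may therefore assume that learners are total, and work with an effective list $M_0,M_1,\ldots$ of total learners such that $W_{M_e(\sigma)}=\{x:\langle\sigma,x\rangle\in W_e\}$.

\begin{Definition}\label{criteria}
Let $M$ be a learner, let $f$ be an enumeration of $L$, and write $H_n=W_{M(f\upharpoonright n)}$. Let $a\in\N\cup\{*\}$ and let $\eps\ge0$ be rational.
\begin{enumerate}
\item $M$ $\BC^a$-identifies $f$ if $H_n=^aL$ for all but finitely many $n$.
\item $M$ $\Ext^a$-identifies $f$ if there is a single set $X=^aL$ such that $H_n=X$ for all but finitely many $n$.
\item $M$ $\BC^{[\eps]}$-identifies $f$ if $\ud(H_n\triangle L)\le\eps$ for all but finitely many $n$.
\end{enumerate}
Under each criterion, $M$ \emph{learns} a family if it identifies every enumeration of every member. The sets of codes for learnable $u.c.e.$ families are denoted by $\BCL^a$, $\EXTL^a$ and $\BCL^{[\eps]}$, respectively.
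\end{Definition}

The first two criteria go back to Case and Lynes \cite{CL} and to Osherson and Weinstein \cite{OW}. The third is the behaviourally correct version, for $c.e.$ sets, of the approximate inference of functions studied by Royer \cite{Royer} and by Smith and Velauthapillai \cite{SV}. Other ways of tolerating errors, for learners that converge to a single code, are considered in \cite{CRS}. When the criterion is understood, a hypothesis is \emph{correct} for $L$ if its errors are within the permitted bound.\par

If we also demand that only finitely many codes be output on $f$, then $\BC^*$ and $\Ext^*$ become the vacillatory criteria TxtFex$^*_*$ and TxtFext$^*_*$. Answering a question from \cite{STL}, Beros \cite{AVL} showed that these two differ. A more basic question than how criteria compare is which families each of them can learn. The complexity of the index set says how simple an answer can be, and the following is known.

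\begin{Theorem}[Beros \cite{LTAH}]\label{beros}
$\BCL^0$ is $\Sigma^0_5$-complete. Moreover, if some learner $\BC^0$-identifies every $\Delta^0_2$ enumeration of every member of a $u.c.e.$ family, then the family is $\BC^0$-learnable.
\end{Theorem}

\begin{Theorem}[Beros, Beros, Flores, Gaffar, Webb, Yoon \cite{LTAH2}]
The index sets for $\mathrm{TxtFex}^*_*$ and $\mathrm{TxtFext}^*_*$ are both $\Sigma^0_5$-complete.
\end{Theorem}

The other criteria classified in these two papers are complete at the levels $\Sigma^0_3$, $\Sigma^0_4$ and $\Sigma^0_5$. Although learnability is defined by a quantifier over all enumerations, that quantifier could be eliminated in every case. To our knowledge, the complexity of $\BC^*$-learning and of approximate learning has not been determined before. We prove the following.

\begin{Theorem}\label{main}
\mbox{}
\begin{enumerate}
\item $\BCL^a$ for $a\in\N$, and $\EXTL^a$ for $a\in\N\cup\{*\}$, are $\Sigma^0_5$-complete.
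\item $\BCL^*$ and $\BCL^{[0]}$ are $\Sigma^0_7$-complete.
\item $\BCL^{[\eps]}$ is $\Pi^1_1$-complete for every rational $\eps$ with $0<\eps<1/2$.
\end{enumerate}
\end{Theorem}

Part (1) is an adaptation of \cite{LTAH} and is included for comparison. Parts (2) and (3) are the main results. By (2), the distinction drawn in \cite{AVL} is worth exactly two quantifiers once vacillation is unrestricted. By (3), the quantifier over enumerations cannot be eliminated at any small positive error rate. Some consequences are collected in the last section.

\section{Arithmetical upper bounds}

A string $\sigma$ over $L$ \emph{locks} $M$ on $L$ if $M(\tau)$ is correct for $L$ whenever $\tau\succeq\sigma$ is over $L$. We use the observation of Blum and Blum \cite{BB}: if $M$ learns a nonempty set $L$, then every string over $L$ has an extension that locks $M$ on $L$. Otherwise we could alternately extend to an incorrect hypothesis and append the next element of $L$, producing an enumeration on which $M$ fails.

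\begin{Definition}
Let $N(D,n)$ be a computable function of a nonempty finite set $D$ and a number $n$. We say that $N$ \emph{settles} on $L$ if there are a finite $D_0\subseteq L$ and a number $n_0$ such that $N(D,n)$ is correct for $L$ whenever $D_0\subseteq D\subseteq L$ and $n\ge n_0$. For $\Ext^a$ we also require that all these hypotheses code the same set.
\end{Definition}

If $N$ settles on $L$, then the learner $\sigma\mapsto N(\ct(\sigma),|\sigma|)$ learns $L$. Up to the sets coded, the functions $N$ can be listed effectively, just as learners can.

\begin{Lemma}\label{count}
The statement ``$N$ settles on every member of the family with code $p$'' is $\Pi^0_4$ for the criteria in Theorem \ref{main}(1). It is $\Pi^0_6$ for $\BC^*$ and for each $\BC^{[\eps]}$.
\end{Lemma}

\begin{proof}
Writing $L_i$ for the members of the family, the statement is
$$(\forall i)(\exists D_0\subseteq L_i)(\exists n_0)(\forall D,n)\big(D_0\subseteq D\subseteq L_i\wedge n\ge n_0\rightarrow N(D,n)\mbox{ is correct for }L_i\big).$$
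For $c.e.$ sets, $W=^aL$ is $\Pi^0_2$ when $a\in\N$. For $\Ext^a$, we quantify a finite set $F=^a\emptyset$ together with $D_0$ and use the $\Pi^0_2$ condition $W=L\triangle F$. The condition $W=^*L$ is $\Sigma^0_3$. The condition $\ud(W\triangle L)\le\eps$ has the form $\forall\exists\forall$ with a $\Delta^0_2$ matrix, so it is $\Pi^0_4$. Now count quantifiers.
\end{proof}

The next proof is the search used in \cite{LTAH} for exact learning.

\begin{Lemma}\label{search}
Under any of the criteria in Theorem \ref{main}(1), for each learner $M$ there is an $N$ that settles on every set $M$ learns.
\end{Lemma}

\begin{proof}
Suppose $M$ learns $L\ne\emptyset$. For $\BC^a$, a \emph{defect} of $(\sigma,\tau)$ is a subset of $W_{M(\tau)}\triangle L$ of size $a+1$. For $\Ext^a$, it is a subset of $W_{M(\sigma)}\triangle W_{M(\tau)}$ of size one. Let $\sigma_0$ be empty. Given $\sigma_i$, take the pair $(\tau,F)$ of least code such that $\tau\succeq\sigma_i$ is over $L$ and $F$ is a defect of $(\sigma_i,\tau)$. Let $\sigma_{i+1}$ be $\tau$ followed by the elements of $L\cap[0,i+\min L]$ in increasing order.

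If this went on forever, $M$ would fail on $\bigcup_i\sigma_i$. It therefore stops at some $\sigma_r$. Then $\sigma_r$ locks $M$ on $L$. In the case of $\Ext^a$ this is because all extensions of $\sigma_r$ over $L$ yield the same set, which must be correct since $M$ learns $L$.

To compute $N(D,n)$, run the same recursion with $D$ in place of $L$ and $W_{e,n}$ in place of each $W_e$, using only pairs of code at most $n$. Apply $M$ to the last string obtained. The first $r$ steps of the true recursion depend on finitely many membership facts. Hence, for all sufficiently large $D\subseteq L$ and $n$, the last string extends $\sigma_r$ and is over $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The upper bounds follow from Lemmas \ref{count} and \ref{search}. For hardness, replace each member $L$ of a given family by $L'=\{\langle x,y\rangle:x\in L,\ y\in\N\}$. Enumerations of $L$ and of $L'$ can be translated effectively into each other. If the old family is $\BC^0$-learnable, then so is the new one, which is therefore learnable under all the criteria in question.

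Conversely, given a $\BC^a$-learner for the new family with $a\in\N$, replace each hypothesis $H$ by the set of $x$ such that $\langle x,y\rangle\in H$ for more than $a$ values of $y$. Given a $\Ext^a$-learner, replace the $n^{th}$ hypothesis $H$ by $\{x:(\exists y\ge n)(\langle x,y\rangle\in H)\}$. In both cases we obtain a $\BC^0$-learner for the old family. Theorem \ref{beros} finishes the proof.
\end{proof}

Under $\BC^*$ an incorrect hypothesis has no finite defect, so this search is unavailable. Instead we use a combination of unions and intersections known from work on order independence in exact learning; see \cite{CJKS,DK}. It works equally well modulo an ideal of errors.

\begin{Lemma}\label{lattice}
Under $\BC^*$ or $\BC^{[0]}$, from a learner $M$ we can effectively find an $N$ that settles on every set $M$ learns. Hence $\BCL^*$ and $\BCL^{[0]}$ are $\Sigma^0_7$.
\end{Lemma}

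\begin{proof}
Given $D$ and $n$, let $I$ be the finite set of strings $\sigma\le n$ over $D$. For $\sigma\in I$, let $P_\sigma$ be the intersection, and $Q_\sigma$ the union, of the sets $W_{M(\tau)}$ with $\tau\in I$ and $\tau\succeq\sigma$. Let $N(D,n)$ code
$$\bigcup_{\sigma\in I}\Big(P_\sigma\cap\bigcap_{\sigma'\in I,\ \sigma'<\sigma}Q_{\sigma'}\Big).$$
Write $X\lesssim Y$ if $X\setminus Y$ is finite, or has density zero, according to the criterion. Suppose $M$ learns $L\ne\emptyset$, and let $\lambda$ lock $M$ on $L$. For all sufficiently large $D\subseteq L$ and $n$, the set $I$ contains each $\sigma\le\lambda$ over $L$, together with an extension of $\sigma$ on which $M$ is correct. For these $\sigma$ we have $P_\sigma\lesssim L\lesssim Q_\sigma$. Since $\lambda$ locks, we also have $L\lesssim P_\lambda$ and $Q_\lambda\lesssim L$.

The term indexed by $\lambda$ therefore includes $L$ up to negligible error. A term indexed by $\sigma\le\lambda$ is included in $P_\sigma\lesssim L$, and a term indexed by $\sigma>\lambda$ is included in $Q_\lambda\lesssim L$. So $N(D,n)$ is correct. The last assertion follows from Lemma \ref{count}.
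\end{proof}

\section{TxtBC$^*$-learning is $\Sigma^0_7$-complete}

We first describe the idea. Against each learner we build a set $L$ and sets $L_k$ containing more and more of $L$. Whether $L_k=^*L$ is controlled by a $\Sigma^0_3$ sentence, and whether $L_k\subseteq L$ by a $\Pi^0_2$ sentence. A learner that has locked on $L$ fails on $L_k$ if $k$ is large, $L_k\subseteq L$ and $L_k\ne^*L$. If this happened for infinitely many $k$, however, every learner would fail. We arrange that a single occurrence forces $L_k=^*L$ for almost all $k$. The subfamily then always remains learnable by one of two fixed machines.\par

For this we must recognize infinitely many errors by a $\Pi^0_2$ condition. The following lemma achieves that by the usual method of making the complement of a $c.e.$ set semilow (see \cite{Soare}).

\begin{Lemma}\label{semilow}
From a $\Sigma^0_3$ sentence $\varphi$ we can effectively find a $c.e.$ set $V$ and a $\Pi^0_2$ predicate $J$ with the following properties. If $\varphi$ is true, then $V$ is cofinite. If $\varphi$ is false, then $V$ is coinfinite and, for every $n$, $J(n)$ holds if and only if $W_n\setminus V$ is infinite.
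\end{Lemma}

\begin{proof}
Write $\varphi$ as $(\exists j)(W_{g(j)}\mbox{ is infinite})$ with $g$ computable. Take a computable sequence $j(0),j(1),\ldots$ in which each $j$ occurs $1+|W_{g(j)}|$ times. Let $V_0=\emptyset$. At stage $s$, protect the $j(s)$ least numbers outside $V_s$. For each $n,b<j(s)$, also protect the least element, if there is one, of
$$X_{n,b,s}=(W_{n,s}\setminus V_s)\cap[b,\infty).$$
Obtain $V_{s+1}$ by adding to $V_s$ every number $x\le s$ that is not protected at stage $s$.

If some $j$ occurs infinitely often, then $V$ omits at most $j+j^2$ numbers. Otherwise $j(s)\to\infty$, and the first kind of protection makes $V$ coinfinite. In that case fix $n$ and $b$, and consider the stages after which $j(s)$ always exceeds both. Once $X_{n,b,s}$ is nonempty at such a stage, it stays nonempty and its minimum never increases. The minimum thus converges to an element of $W_n\setminus V$. So we may take $J(n)$ to say that for every $b$ there are infinitely many $s$ with $X_{n,b,s}\ne\emptyset$.
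\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{lattice}, only hardness remains. Consider a sentence $(\exists e)(\forall i)S(e,i)$ in which $S$ is $\Sigma^0_5$. Since $\Pi^0_6$ predicates are closed under bounded existential quantification, we may assume that $(\forall i)S(e,i)$ holds either for no $e$ or for all sufficiently large $e$. Uniformly in the sentence, we build a $u.c.e.$ family $\mathcal L$ that is $\BC^*$-learnable exactly when the sentence is true.\par
\medskip

\textbf{The family.} Let $c$ range over pairs $(e,i)$. Name the natural numbers, effectively and without repetition, by symbols $r_{c,k}$, $w_{c,k,n}$ and $y_{c,k,n}$. We shall define uniformly $c.e.$ sets $V_{c,k}$ and $G_{c,k}$, where $G_{c,k}$ is an initial segment of $\N$, possibly empty and possibly all of $\N$. Put
\begin{align*}
L_c&=\{r_{c,k}:k\in\N\}\cup\{y_{c,k,n}:k,n\in\N\}\cup\{w_{c,k,n}:k\in\N,\ n\in G_{c,k}\},\\
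L_{c,k}&=\big(L_c\setminus(\{r_{c,k}\}\cup\{y_{c,k,n}:n\notin V_{c,k}\})\big)\cup\{w_{c,k,0}\}\cup\{w_{c,k,n+1}:n\in G_{c,k}\}.
\end{align*}
These sets are uniformly $c.e.$, and $|L_{c,k}\setminus L_c|\le1$. We have $L_{c,k}\subseteq L_c$ exactly when $G_{c,k}=\N$, and $L_{c,k}=^*L_c$ exactly when $V_{c,k}$ is cofinite. Any finite subset of $L_c$ is contained in $L_{c,k}$ for all large $k$. Let $\mathcal L_e$ consist of all $L_c$ and $L_{c,k}$ such that $c$ has first coordinate $e$, and let $\mathcal L=\bigcup_e\mathcal L_e$.

Say that $e$ is \emph{caught} if there are $c=(e,i')$ and $k$ such that $G_{c,k}=\N$ and $V_{c,k}$ is coinfinite. For $c=(e,i)$, let $H_{c,k}(\tau)=\{n:y_{c,k,n}\in W_{M_e(\tau)}\}$. We claim that the sets can be chosen so that the following hold for all $c=(e,i)$.

\begin{enumerate}
\item[(A)] $V_{c,k}$ is cofinite for all but finitely many $k$ if and only if $S(e,i)$ holds or $e$ is caught.
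\item[(B)] Suppose $V_{c,k}$ is coinfinite. Then $G_{c,k}=\N$ if and only if there is a string $\sigma\le k$ over $L_c\cap L_{c,k}$ such that $H_{c,k}(\tau)\setminus V_{c,k}$ is infinite for every $\tau\succeq\sigma$ over $L_c$.
\end{enumerate}

To see this, start from any code for arrays $V$ and $G$, closing each $G_{c,k}$ downward. Being caught is $\Sigma^0_4$, so the right side of (A) is $\Sigma^0_5$. By the $\Sigma^0_3$-completeness of cofiniteness, relativized to $\emptyset''$, it can be written effectively as $(\forall^\infty k)\varphi_{c,k}$ with each $\varphi_{c,k}$ a $\Sigma^0_3$ sentence. Lemma \ref{semilow} turns $\varphi_{c,k}$ into a set $V'_{c,k}$ and a predicate $J_{c,k}$.

In the right side of (B), replace ``$H_{c,k}(\tau)\setminus V_{c,k}$ is infinite'' by $J_{c,k}$ applied to a code for $H_{c,k}(\tau)$. The result is $\Pi^0_2$, since the quantifier on $\sigma$ is bounded. We can thus enumerate an initial segment $G'_{c,k}$ that equals $\N$ exactly when this sentence is true. A code for $(V',G')$ has been computed from the code for $(V,G)$. The recursion theorem gives a code for which $V'=V$ and $G'=G$, and then (A) and (B) hold.\par
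\medskip

\textbf{Case 1:} The sentence is false. Suppose that $M_e$ learns $\mathcal L$. Then $e$ is not caught. Indeed, if $c$ and $k$ witnessed that it is, then $L_{c,k}\subseteq L_c$, and $M_e$ would fail on every enumeration of $L_{c,k}$ that begins with the string $\sigma$ given by (B).

Choose $i$ such that $S(e,i)$ fails, put $c=(e,i)$, and let $\sigma$ lock $M_e$ on $L_c$. By (A), $V_{c,k}$ is coinfinite for infinitely many $k$. Take such a $k$ so large that $\sigma\le k$ and $\sigma$ is over $L_{c,k}$. For every $\tau\succeq\sigma$ over $L_c$ the set $H_{c,k}(\tau)$ is cofinite, so $H_{c,k}(\tau)\setminus V_{c,k}$ is infinite. By (B), $G_{c,k}=\N$. Hence $e$ is caught, a contradiction.\par
\smallskip

\textbf{Case 2:} The sentence is true. We define two learners, $M'$ and $M''$. On a nonempty string $\sigma$, both read $c$ from the first entry and find the least $k$ such that $r_{c,k}\notin\ct(\sigma)$. Then $M'(\sigma)$ codes $L_{c,k}$. The hypothesis $M''(\sigma)$ enumerates $L_{c,k}$, and also enumerates $L_c$ if $\sigma$ is ever seen to be over $L_c$.

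On an enumeration of $L_{c,k}$ the value found converges to $k$, and on an enumeration of $L_c$ it tends to infinity. By (A), therefore, $M'$ learns $\mathcal L_e$ if $(\forall i)S(e,i)$ holds or $e$ is caught. The learner $M''$ always learns $L_c$, and it learns $L_{c,k}$ if either $L_{c,k}\not\subseteq L_c$ or $L_{c,k}=^*L_c$. So $M''$ learns $\mathcal L_e$ if $e$ is not caught.

Thus $M'$ learns $\mathcal L_e$ for all but finitely many $e$, and $M''$ learns the remaining subfamilies. The first datum reveals $e$, so a learner with a finite table of exceptions learns $\mathcal L$. This proves that $\BCL^*$ is $\Sigma^0_7$-hard.\par
\medskip

Finally, we reduce $\BCL^*$ to $\BCL^{[0]}$. Replace each member $L$ of a family by $L'=\bigcup_{y\in L}[2^y,2^{y+1})$. Enumerations again translate in both directions. If the old family is $\BC^*$-learnable, then so is the new one, which is thus $\BC^{[0]}$-learnable. Conversely, suppose $\ud(H\triangle L')=0$, and enumerate $y$ when more than half of $[2^y,2^{y+1})$ has appeared in $H$. If $y$ is misclassified, then $H\triangle L'$ contains at least a quarter of $[0,2^{y+1})$. So the set enumerated is a finite variant of $L$.
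\end{proof}

\section{TxtBC$^{[\eps]}$-learning is $\Pi^1_1$-complete}\label{analytic}

Fix a rational $\eps=p/p'$ with $0<\eps<1/2$. A hypothesis that is correct for a set of density one must enumerate most numbers. We can wait for it to do so, and then withhold a block of those numbers from a second set $L$. Doing this infinitely often makes the hypothesis incorrect for $L$. The difficulty is that the same blocks threaten the learner we are building.\par

Our learner protects itself by omitting a different set of density $\eps$ on each input string. We show that a block can then be chosen to endanger only one of its hypotheses, the \emph{victim}. Given a tree $T$, we attack the opposing learner on a set of strings arranged like $T$, while ensuring that an infinite chain of victims can arise only from a path through $T$.\par

For a string $\alpha$, regarded as a number, let $O_\alpha$ be the set of numbers whose digit in position $\alpha$, in base $p'$, is less than $p$. This set is periodic and has density $\eps$. If $\alpha\ne\beta$, then $O_\alpha\cup O_\beta$ has density $\eps+\eps(1-\eps)$. For a finite set $X$, put
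$$\|X\|=\max_{n\ge1}\frac{|X\cap[0,n)|}{n}.$$

\begin{Lemma}\label{block}
There is a rational $\delta>0$ with the following property. If $\ud(\N\setminus W)\le\eps$ and $\ell\in\N$, then there are a finite set $Z\subseteq W$ and a string $v$ such that
\begin{equation}\label{blockeq}
\|Z\|\ge\eps+\delta,\qquad\mbox{and}\qquad\|Z\setminus O_\alpha\|\le\eps\ \mbox{ for all }\alpha\le\ell\mbox{ with }\alpha\ne v.
\end{equation}
\end{Lemma}

\begin{proof}
Choose a positive integer $q$ such that $\eta=1/q$ satisfies $3\eta<\min\{\eps(1-\eps),1-2\eps\}$, and let $\delta=\eta^3/4$. Given $W$ and $\ell$, take $b$ so large that
\begin{itemize}
\item $|[0,n)\setminus W|\le(\eps+\eta)n$ for all $n\ge b$;
\item $|(O_\alpha\cup O_\beta)\cap[0,b)|\ge(\eps+3\eta)b$ for all distinct $\alpha,\beta\le\ell$;
\item $1\le\delta b$ and $2^{\ell+1}\le\eta^2b/2$.
\end{itemize}
For distinct $\alpha,\beta\le\ell$, the set $W\cap(O_\alpha\cup O_\beta)\cap[0,b)$ has at least $2\eta b$ elements. Hence $|W\cap O_\alpha\cap[0,b)|\ge\eta b$ for every $\alpha\le\ell$ with at most one exception. Let $v$ be the exception, or any string if there is none.

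The sets $O_\alpha$ with $\alpha\le\ell$ divide $W\cap[0,b)$ into at most $2^{\ell+1}$ cells. Let $Z'$ consist of the $q^{th}$, $2q^{th}$, \ldots\ elements of each cell. Then $\|Z'\|\le\eta<\eps$, and for $\alpha\le\ell$ with $\alpha\ne v$,
$$|Z'\cap O_\alpha|\ge\eta^2b-2^{\ell+1}\ge\eta^2b/2.$$

For $n\ge b$, let $Z(n)=Z'\cup(W\cap[b,n))$. We have $|Z(b)|<\eps b$ and $|Z(qb)|\ge(1-\eps-2\eta)qb\ge(\eps+\delta)qb$. Let $n_1\le qb$ be the least $n>b$ such that $|Z(n)|\ge(\eps+\delta)n$, and put $Z=Z(n_1)$. Then $\|Z\|\ge\eps+\delta$. If $b\le n\le n_1$, then $|Z\cap[0,n)|\le(\eps+\delta)n+1\le(\eps+2\delta)n$. So for $\alpha$ as above,
$$|(Z\setminus O_\alpha)\cap[0,n)|\le\eps n+2\delta qb-\eta^2b/2=\eps n.$$
The same bound holds for $n<b$ because $\|Z'\|<\eps$, and for $n>n_1$ because $Z\subseteq[0,n_1)$.
\end{proof}

We shall use the low basis theorem of Jockusch and Soare \cite{JS} in its uniform, relativized form. From an index for a $\Pi^0_1$ class of sets relative to $\emptyset'$, one can compute an oracle program such that, if the class is nonempty, the program computes $(\Lambda\oplus\emptyset')'$ from $\emptyset''$ for some member $\Lambda$. In particular, $\emptyset'''$ then uniformly decides all statements that are $\Pi^0_2$ in $\Lambda\oplus\emptyset'$.

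\begin{proof}[Proof of Theorem \ref{main}(3)]
The definition of learnability is $\Pi^1_1$. For hardness, let $T\subseteq\N^{<\N}$ be a computable tree. Uniformly in $T$, we construct a $u.c.e.$ family $\mathcal L$ that is $\BC^{[\eps]}$-learnable if and only if $T$ has no infinite path.

Let $E$ be the set of perfect squares, which has density zero. Name its elements, effectively and without repetition, by symbols $r_m$, $w_{m,\ell}$ and $u_{k,j}$. A pair $t=(k,j)$ is a \emph{label} of \emph{level} $k$. For a string $\alpha$, let $\lab(\alpha)$ be the set of $(k,j)$ such that $u_{k,j}$ is the first of the numbers $u_{k,0},u_{k,1},\ldots$ to occur in $\alpha$. A string has at most one label of each level, and $\alpha\preceq\beta$ implies $\lab(\alpha)\subseteq\lab(\beta)$.\par
\medskip

\textbf{Step 1: Blocks.} List the pairs $(e,\sigma)$ so that each occurs infinitely often. \emph{Module} $m$ works for the $m^{th}$ pair $(e,\sigma)$, in rounds $\ell=0,1,\ldots$, and completes at most one round per stage. We run all modules simultaneously and enumerate the set
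$$U=\N\setminus\{w_{m,\ell}:\mbox{module $m$ never completes round $\ell$}\}.$$
We omit the subscript $m$ from objects belonging to a single module.

Module $m$ begins once $\sigma$ is seen to be over $U$. Let $z_0\ge1$ exceed every entry of $\sigma$. At the start of round $\ell=\langle\tau,i\rangle$, set $\tau_\ell=\tau$ if $\tau\succeq\sigma$ and $\tau$ has been seen to be over $U$. Otherwise set $\tau_\ell=\sigma$. Then search for a finite set $Z_\ell\subseteq W_{M_e(\tau_\ell)}\setminus E$ and a string $v_\ell$ that satisfy \eqref{blockeq}, with $\min Z_\ell>(\ell+1)z_\ell$. If they are found, the round is complete, $v_\ell$ is its victim, and $z_{\ell+1}=1+\max Z_\ell$.

Call $m$ \emph{live} if it completes every round. If $\sigma$ locks $M_e$ on $U$, then $m$ is live. This follows from Lemma \ref{block}, applied to $W_{M_e(\tau_\ell)}$ with $E$ and a finite set removed. In a live module, each $\tau\succeq\sigma$ over $U$ equals $\tau_\ell$ for infinitely many $\ell$, and for any sets $X_\ell\subseteq Z_\ell$ we have
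\begin{equation}\label{density}
\ud\Big(\bigcup_\ell X_\ell\Big)=\limsup_\ell\|X_\ell\|.
\end{equation}
Indeed, if $\min Z_\ell<n\le\min Z_{\ell+1}$, then the union has at most $z_\ell+\|X_\ell\|n\le(1/(\ell+1)+\|X_\ell\|)n$ elements below $n$. In the other direction, the maximum defining $\|X_\ell\|$ is attained at some $n>\ell$.\par
\medskip

\textbf{Step 2: Requests.} We next decide how much of each block to withhold. For a string $\tau$, a label $t$ and a finite set $F$ of labels, let
$$G(\tau,t,F)=\{\ell\mbox{ completed}:\tau_\ell=\tau,\ t\in\lab(v_\ell),\ F\cap\lab(v_\ell)=\emptyset\}.$$
A \emph{request} is a tuple $R=(\tau,t,F,\alpha)$, where $\alpha$ is a string or the symbol $\infty$. If $\alpha$ is a string, let $Q(R)$ be the set of $\ell\in G(\tau,t,F)$ with $v_\ell=\alpha$. If $\alpha=\infty$, let $Q(R)$ be the set of $\ell\in G(\tau,t,F)$ whose victim differs from the victims of all earlier rounds in $G(\tau,t,F)$. If $G(\tau,t,F)$ is infinite, then $Q(\tau,t,F,\alpha)$ is infinite for some $\alpha$.

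Step 5 will supply, uniformly in $m$, a $\Sigma^0_4$ set $S$ of requests. Since coinfiniteness is $\Pi^0_3$-complete, we can compute a list of requests $R_h$ and $c.e.$ sets $C_h$ such that
$$S=\{R_h:C_h\mbox{ is coinfinite}\}.$$
Say that $h$ \emph{holds} a completed round $\ell$ if $h\le\ell$ and $\ell$ is the $x^{th}$ element of $Q(R_h)$ for some $x\notin C_h$. If no number holds $\ell$, let $Y_\ell=\emptyset$. Otherwise take the least $h$ that holds $\ell$, and let $Y_\ell$ be the longest initial segment of $Z_\ell$ with $\|Y_\ell\|\le\eps+2^{-h}$. For a completed round, ``$h$ does not hold $\ell$'' is $\Sigma^0_1$, and only $h\le\ell$ matter. Therefore $Z_\ell\setminus Y_\ell$ is $c.e.$, uniformly in $m$ and $\ell$.

A string is \emph{lost} for $m$ if it is the last entry of a request in $S$. A live module has the following two properties.

\begin{enumerate}
\item[(Y1)] If $R\in S$ and $Q(R)$ is infinite, then $\limsup_{\ell\in Q(R)}\|Y_\ell\|>\eps$.
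\item[(Y2)] If $\alpha$ is not lost and $\gamma>0$, then only finitely many $\ell$ satisfy both $v_\ell=\alpha$ and $\|Y_\ell\|>\eps+\gamma$.
\end{enumerate}

For (Y1), some $h$ holds infinitely many $\ell\in Q(R)$. Adding one element of $Z_\ell$ to a set $X$ increases $\|X\|$ by at most $1/(\ell+1)$. So these rounds satisfy $\|Y_\ell\|\ge\eps+\min\{\delta,\,2^{-h}-1/(\ell+1)\}$.

For (Y2), each such round is held by one of the finitely many $h$ with $2^{-h}>\gamma$. If $C_h$ is cofinite, then $h$ holds only finitely many rounds. If not, then $R_h\in S$, its last entry is not $\alpha$, and at most one round in $Q(R_h)$ has victim $\alpha$.\par
\medskip

\textbf{Step 3: The family.} The set $L_m$ consists of $(E\cap U)\setminus\{r_m\}$, the number $w_{m,0}$, and, for each completed round $\ell$, the number $w_{m,\ell+1}$ and all of
$$[0,z_{\ell+1})\setminus(E\cup Y_0\cup\cdots\cup Y_\ell).$$
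For a label $t=(k,j)$, obtain $L_{m,t}$ from $L_m$ by removing every $u_{k,j'}$ with $j'\ne j$, and removing $Z_\ell$ for every completed round $\ell\ge k$ such that $t\notin\lab(v_\ell)$. Let $\mathcal L$ consist of $U$ and all the sets $L_m$ and $L_{m,t}$. This family is $u.c.e.$, because a number outside $E$ is considered for enumeration only after the block containing it, if any, is known. From the definitions we have:

\begin{enumerate}
\item[(L1)] If $m$ is not live, then $L_m$ and all $L_{m,t}$ have density zero and contain a number outside $U$, namely $w_{m,\ell}$ for the first round $\ell$ not completed.
\item[(L2)] If $m$ is live, then $L_m=U\setminus(\{r_m\}\cup\bigcup_\ell Y_\ell)$.
\item[(L3)] For each finite $D\subseteq L_m$ there is a $k$ such that $D\subseteq L_{m,(k,j)}$ for all $j$.
\end{enumerate}
\medskip

\textbf{Step 4: The learner.} Given $\alpha$, let $m(\alpha)$ be the least $m$ with $r_m\notin\ct(\alpha)$. Take the least $k$ for which there is exactly one $j$ with $u_{k,j}\in\ct(\alpha)$, and let $t(\alpha)=(k,j)$. If there is no such $k$, let $t(\alpha)=(0,0)$. Since being over $U$ is $\Sigma^0_1$, there is a learner $M$ such that
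$$W_{M(\alpha)}=\begin{cases}
L_{m(\alpha),t(\alpha)}\cup(\N\setminus O_\alpha)&\mbox{if $\alpha$ is over $U$},\\
L_{m(\alpha),t(\alpha)}&\mbox{otherwise}.
\end{cases}$$

\begin{Claim}\label{lost}
Suppose $M$ fails to identify an enumeration $f$ of a set $L\in\mathcal L$. Then, for some live $m$, infinitely many initial segments of $f$ are lost for $m$.
\end{Claim}

If $L=U$, then the errors of $M(\alpha)$ lie in $O_\alpha\cup E$, so $M$ does not fail. Suppose that $L$ is $L_m$ or $L_{m,t}$. Every sufficiently long $\alpha\prec f$ has $m(\alpha)=m$. If $L=L_{m,t}$, it also has $t(\alpha)=t$ and $t\in\lab(\alpha)$. If $m$ is not live, then by (L1) the target and almost all of the hypotheses have density zero, and again $M$ does not fail.

So let $m$ be live, and let $\alpha\prec f$ be sufficiently long and not lost. It suffices to show that $H=W_{M(\alpha)}$ is correct. Note that $\alpha$ is over $U$ and that $L_{m,t(\alpha)}\subseteq L$. Both $H$ and $L$ contain every number outside $E\cup\bigcup_\ell Z_\ell$. The set $X_\ell=Z_\ell\setminus L$ is either $Y_\ell$ or $Z_\ell$, and
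$$(H\triangle L)\cap Z_\ell\subseteq(X_\ell\setminus O_\alpha)\cup\big((Z_\ell\setminus X_\ell)\cap O_\alpha\big).$$
The first set on the right lies entirely below the second. By periodicity, there is a constant $c$ such that $|O_\alpha\cap I|\le\eps|I|+c$ for every finite interval $I$. Hence
$$\|(H\triangle L)\cap Z_\ell\|\le\max\{\eps,\|X_\ell\setminus O_\alpha\|\}+c/(\ell+1).$$
If $\ell\ge\alpha$ and $v_\ell\ne\alpha$, then $\|X_\ell\setminus O_\alpha\|\le\eps$ by \eqref{blockeq}. If $v_\ell=\alpha$, then $X_\ell=Y_\ell$; when $L=L_{m,t}$, this is because $t\in\lab(\alpha)$. Now (Y2) and \eqref{density} give $\ud(H\triangle L)\le\eps$. This proves the claim.\par
\medskip

\textbf{Step 5: Choosing the requests.} Fix a module $m$, working for $(e,\sigma)$. We enumerate $S$ with oracle $\emptyset'''$, using a code for $L_m$. The apparent circularity is removed by the recursion theorem with parameters. With an arbitrary $c.e.$ set $W_y$ in place of $L_m$, the program below still enumerates a $\Sigma^0_4$ set, uniformly in $T$, $m$ and $y$. Steps 2 and 3 then compute a code for the resulting set $L_m$, and we take $y$ to be a fixed point. Step 1 does not depend on $y$. If $m$ is not live, the behaviour of the program is irrelevant, so we describe it for live $m$.

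For a set $\Lambda$ of pairs $(\tau,t)$, write $\Lambda(\tau)=\{t:(\tau,t)\in\Lambda\}$. Call $\Lambda$ \emph{good} if, for each $\tau\succeq\sigma$ over $U$ and each finite set $F$ of labels, there are infinitely many $\ell$ such that
$$\tau_\ell=\tau\quad\mbox{and}\quad\lab(v_\ell)\cap F=\Lambda(\tau)\cap F.$$
Good sets exist: by compactness, we can take $\Lambda(\tau)$ to be a cluster point of the sequence of sets $\lab(v_\ell)$ with $\tau_\ell=\tau$. For given $\tau$, $F$ and $\Lambda(\tau)\cap F$ the condition is $\Pi^0_2$, so the good sets form a $\Pi^0_1$ class relative to $\emptyset'$. Fix the member $\Lambda$ provided by the low basis theorem. For $\tau\succeq\sigma$ over $U$, the set $\Lambda(\tau)$ contains at most one label of each level.

Let $\beta\succeq\sigma$ be over $L_m$, and let $F$ be a finite set of labels. Call $(\beta,F)$ \emph{rich} if the following holds. For every $\beta'\succeq\beta$ over $L_m$ and every $c$, there are distinct labels $s_1,\ldots,s_c$ of a common level, and strings $\theta_1,\ldots,\theta_c\succeq\beta'$ over $L_m$, such that
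$$s_i\in\Lambda(\theta_i)\quad\mbox{and}\quad\Lambda(\theta_i)\cap F=\emptyset\qquad(1\le i\le c).$$
Richness is preserved when $\beta$ is extended over $L_m$. It is $\Pi^0_2$ in $\Lambda\oplus\emptyset'$, so $\emptyset'''$ decides it.

\begin{Claim}\label{split}
Let $(\beta,F)$ be rich. For every label $t$ of a given level, with at most one exception, there is a $\beta'\succeq\beta$ such that $(\beta',F\cup\{t\})$ is rich.
\end{Claim}

Suppose $t$ is an exception. Then $(\beta,F\cup\{t\})$ is not rich; let $\beta'$ and $c$ witness this. Let $t'\ne t$ have the same level as $t$. Given $\beta''\succeq\beta'$ over $L_m$ and a number $c'$, the richness of $(\beta,F)$ provides $c+c'$ labels $s_i$ with strings $\theta_i\succeq\beta''$. By the choice of $\beta'$ and $c$, fewer than $c$ indices $i$ have $t\notin\Lambda(\theta_i)$. At least $c'$ indices thus have $t\in\Lambda(\theta_i)$, and hence $t'\notin\Lambda(\theta_i)$. So $(\beta',F\cup\{t'\})$ is rich, and the claim is proved.\par
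\smallskip

List all finite strings effectively and without repetition as $\rho_0,\rho_1,\ldots$, each after its proper initial segments. For $n\ge1$ we choose a label $t_n$, a string $\pi_n$ and an entry $\alpha_n$. Write
$$F_i^n=\{t_j:1\le j\le n,\ \rho_j\not\preceq\rho_i\}.$$
At the end of stage $n$ we also have strings $\beta_0,\ldots,\beta_n$ such that every $(\beta_i,F_i^n)$ is rich. Later stages may extend these strings.\par
\smallskip

\textbf{Stage 0:} If $\sigma$ is over $L_m$ and $(\sigma,\emptyset)$ is rich, set $\beta_0=\sigma$. Otherwise stop, leaving $S$ empty.\par

\textbf{Stage $n\ge1$:} Let $\rho_{i_0}$ be the immediate predecessor of $\rho_n$. Take a proper extension $\beta$ of $\beta_{i_0}$, over $L_m$, whose content includes $L_m\cap[0,n)$. The richness of $(\beta_{i_0},F_{i_0}^{n-1})$ provides $n+1$ labels of a common level, with associated strings extending $\beta$. By Claim \ref{split}, each of the $n$ pairs $(\beta_i,F_i^{n-1})$ has at most one exception among these labels. A search therefore finds a label $t_n$, a string $\pi_n\succeq\beta$ over $L_m$, and strings $\beta_i'\succeq\beta_i$ for $i<n$, such that
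$$t_n\in\Lambda(\pi_n),\qquad\Lambda(\pi_n)\cap F_{i_0}^{n-1}=\emptyset,\qquad\mbox{each }(\beta_i',F_i^{n-1}\cup\{t_n\})\mbox{ is rich}.$$
Replace each $\beta_i$ by $\beta_i'$, and set $\beta_n=\pi_n$. We have $F_i^n=F_i^{n-1}\cup\{t_n\}$ for $i<n$, and $F_n^n=F_{i_0}^{n-1}$. So all the pairs $(\beta_i,F_i^n)$ are rich.

Because $\Lambda$ is good, $G(\pi_n,t_n,F_n^n)$ is infinite. Use the oracle to find $\alpha_n$ such that $Q(\pi_n,t_n,F_n^n,\alpha_n)$ is infinite. If $\rho_n\in T$, enumerate the request $(\pi_n,t_n,F_n^n,\alpha_n)$ into $S$.\par
\smallskip

This completes the construction. For $1\le i<n$ it ensures:
\begin{enumerate}
\item[(P1)] If $\rho_i\prec\rho_n$, then $\pi_i\prec\pi_n$.
\item[(P2)] If $\alpha_i$ and $\alpha_n$ are strings and $\alpha_i\preceq\alpha_n$, then $\rho_i\prec\rho_n$.
\end{enumerate}
Property (P1) holds because $\beta_i$ always extends $\pi_i$. For (P2), $\alpha_i$ is the victim of a round in $G(\pi_i,t_i,F_i^i)$, so $t_i\in\lab(\alpha_i)\subseteq\lab(\alpha_n)$. Likewise $\lab(\alpha_n)\cap F_n^n=\emptyset$. Thus $t_i\notin F_n^n$, which forces $\rho_i\prec\rho_n$.\par
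\medskip

\textbf{Case 1:} $T$ has no infinite path. We show that $M$ learns $\mathcal L$. If it fails on an enumeration $f$, then by Claim \ref{lost} there is a live module in which infinitely many initial segments of $f$ have the form $\alpha_n$ with $\rho_n\in T$. Among these we can choose $n_0<n_1<\cdots$ with $\alpha_{n_0}\prec\alpha_{n_1}\prec\cdots$. By (P2), $\rho_{n_0}\prec\rho_{n_1}\prec\cdots$, and this gives a path through $T$.\par
\smallskip

\textbf{Case 2:} $T$ has an infinite path. Suppose that $M_e$ learns $\mathcal L$, and let $\sigma$ lock $M_e$ on $U$. Choose a module $m$ working for $(e,\sigma)$ such that $r_m\notin\ct(\sigma)$. Then $m$ is live. By (L2) and the choice of $z_0$, the string $\sigma$ is over $L_m$.

We check that $(\sigma,\emptyset)$ is rich. Let $\beta\succeq\sigma$ be over $L_m$. By (L3), there is a level $k$ such that $\beta$ is over $L_{m,t}$ for every label $t$ of level $k$. Fix such a $t$. As $M_e$ learns $L_{m,t}$, there is a string $\theta\succeq\beta$ over $L_{m,t}\subseteq L_m$ for which $M_e(\theta)$ is correct for $L_{m,t}$. Every round $\ell\ge k$ with $\tau_\ell=\theta$ and $t\notin\lab(v_\ell)$ satisfies $Z_\ell\subseteq W_{M_e(\theta)}\setminus L_{m,t}$. By \eqref{blockeq} and \eqref{density}, there are only finitely many such rounds. Since $\Lambda$ is good, $t\in\Lambda(\theta)$. This applies to each of the infinitely many labels of level $k$, so $(\sigma,\emptyset)$ is rich.

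The program of Step 5 therefore passes through every stage. By (P1), the strings $\pi_n$ with $\rho_n$ on the path form a strictly increasing chain. Their union is an enumeration of $L_m$, since $L_m\cap[0,n)\subseteq\ct(\pi_n)\subseteq L_m$. For each of these $n$, the request $R$ found at stage $n$ lies in $S$, the set $Q(R)$ is infinite, and $Y_\ell\subseteq W_{M_e(\pi_n)}\setminus L_m$ for all $\ell\in Q(R)$. By (Y1) and \eqref{density}, $M_e(\pi_n)$ is incorrect for $L_m$. So $M_e$ fails on this enumeration, a contradiction.
\end{proof}

\section{Conclusion}

For uniformly computable families, several kinds of learnability are characterized by tell-tale conditions, as in the theorems of Angluin \cite{Angluin} and of Baliga, Case and Jain \cite{BCJ}. Theorem \ref{main} limits what is possible for $u.c.e.$ families. No $\Pi^0_7$ condition characterizes $\BC^*$-learnability. For rational $0<\eps<1/2$, no $\Sigma^1_1$ condition, and in particular no arithmetical one, characterizes $\BC^{[\eps]}$-learnability.\par

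The paper \cite{BCJ} also studies the synthesis of learners from codes for families. For $\BC^*$, five jumps are not enough to do this.

\begin{Corollary}
No partial $\emptyset^{(5)}$-computable function $\psi$ has the property that, for every $p\in\BCL^*$, $\psi(p)$ is defined and $M_{\psi(p)}$ $\BC^*$-learns the family with code $p$.
\end{Corollary}

\begin{proof}
Otherwise, $p\in\BCL^*$ exactly when $\psi(p)$ is defined and the function obtained from $M_{\psi(p)}$ in Lemma \ref{lattice} settles on every member of the family. By Lemma \ref{count}, $\BCL^*$ would be $\Delta^0_7$.
\end{proof}

A learner is \emph{partly set-driven} if its output depends only on the content and the length of its input. Case \cite{POV} proved that this is no restriction for vacillatory learning, and Lemmas \ref{search} and \ref{lattice} give the same conclusion for the criteria in parts (1) and (2) of Theorem \ref{main}. At a positive error rate this normal form fails, and so does the second half of Theorem \ref{beros}.

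\begin{Corollary}
Let $\eps$ be rational with $0<\eps<1/2$.
\begin{enumerate}
\item Some $u.c.e.$ family is $\BC^{[\eps]}$-learnable, but not by any partly set-driven learner.
\item Some $u.c.e.$ family is not $\BC^{[\eps]}$-learnable, although one learner identifies every hyperarithmetical enumeration of every member.
\end{enumerate}
\end{Corollary}

\begin{proof}
(1) Suppose $\tau\mapsto N(\ct(\tau),|\tau|)$ learns $L\ne\emptyset$, and let $\sigma$ be a nonempty string that locks it on $L$. If $D$ is finite, $\ct(\sigma)\subseteq D\subseteq L$ and $n\ge|\sigma|$, then $\sigma$ has an extension with content $D$ and length $n+|D|$. So $(D,n)\mapsto N(D,n+|D|)$ settles on $L$. If partly set-driven learners always sufficed, Lemma \ref{count} would make $\BCL^{[\eps]}$ arithmetical.

(2) Apply the construction of Section \ref{analytic} to a computable tree that has a path but no hyperarithmetical path; such trees exist by a theorem of Kleene (see \cite{Rogers}). The family is not learnable. If $M$ fails on $f$, then the argument of Case 1 computes a path from $f\oplus\emptyset'''$, so $f$ is not hyperarithmetical.
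\end{proof}

The assumption $\eps<1/2$ is used in Lemma \ref{block}, where a hypothesis that omits a set of density $\eps$ must still contain a block of density greater than $\eps$. We do not know the complexity of $\BCL^{[\eps]}$ for $1/2\le\eps<1$.

\end{document}
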